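\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{A square-root bound for Lipschitz extension in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gu\'eritaud's uniform extension theorem for contractions between Hadamard manifolds, with the explicit constant $\sqrt{C}$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Lipschitz extension problem}
For metric spaces $X,Y$ and $C\geq 0$, denote by $\mathcal{L}_{X,Y}(C)$ the infimum of those $L$ such that every $C$-Lipschitz map from a subset of $X$ to $Y$ admits an $L$-Lipschitz extension to $X$. Between Euclidean spaces one can take $L=C$, by Kirszbraun's theorem~\cite{k}.

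We are concerned with Hadamard manifolds (complete, simply connected, with sectional curvature $\kappa\leq 0$). Here the answer depends on the position of $C$ relative to~$1$. The following is due to Valentine~\cite{v} for hyperbolic spaces, and to Lang and Schroeder in general.

\begin{theoremA}\cite{ls}
Hadamard manifolds $X,Y$ with $\kappa_X\geq -1\geq\kappa_Y$ satisfy $\mathcal{L}_{X,Y}(C)=C$ whenever $C\geq 1$.
\end{theoremA}

This equality can fail for $C<1$, already in the hyperbolic plane. Answering a question from~\cite[App.~C]{gk}, Gu\'eritaud showed that contractions nevertheless extend to contractions, in a uniform way.

\begin{theoremB}\cite[Th.~1]{g}
Given $C<1$, $K\leq -1$ and $m\in\mathbb{N}$, there is a constant $C'<1$ such that $\mathcal{L}_{X,Y}(C)\leq C'$ for all Hadamard manifolds $X,Y$ of dimension at most $m$ with $\kappa_X\geq -1\geq \kappa_Y\geq K$.
\end{theoremB}

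\subsubsection*{Main result}
We show that $C'=\sqrt{C}$ works, regardless of $K$ and $m$.

\begin{theorem}\label{main}
Let $0\leq C<1$, and let $X,Y$ be Hadamard manifolds with $\kappa_X\geq -1\geq\kappa_Y$. Every $C$-Lipschitz map from a subset of $X$ to $Y$ has a $\sqrt{C}$-Lipschitz extension to $X$. In particular,
$$\mathcal{L}_{X,Y}(C)\leq\sqrt{C}.$$
\end{theorem}

Besides Theorem~B, this proves the two conjectures stated in~\cite[\S3]{g}. The proof uses neither Theorem~A nor Kirszbraun's theorem. Its geometric input is the classical comparison of triangles.

\subsection*{About the method}
If a $C$-Lipschitz map is extended one point at a time, its constant may deteriorate at every step. In~\cite{g} this is circumvented by building local extensions on the balls of a net, sorting the balls into boundedly many well-separated families, extending each family by Theorem~A, and averaging the results.

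We change the class of maps instead, so that nothing deteriorates. Call $f:X'\rightarrow Y$, with $X'\subset X$, \emph{$C$-admissible} if
\begin{equation}\label{adm}
\cosh d(f(x),f(x'))\leq\big(\cosh d(x,x')\big)^C\quad\text{for all }x,x'\in X'.
\end{equation}
This condition lies between ``$C$-Lipschitz'' and ``$\sqrt{C}$-Lipschitz'', and it can be kept, with the same $C$, when a point is added to $X'$.

To place the new point we use the classical minimax argument for Kirszbraun-type theorems; see~\cite{ls} and the account in~\cite[\S1]{g}. An averaging of the law of cosines close to ours appears in the proof of Theorem~A by Alexander, Kapovitch and Petrunin~\cite[\S5]{akp}. Condition~\eqref{adm} was suggested by work of Monod and Py~\cite{mp}, who embed infinite-dimensional real hyperbolic space into itself so that $\cosh d$ becomes $(\cosh d)^C$. It plays the role that H\"older conditions have in Minty's Euclidean extension theorem~\cite{mi}. The contribution of this note is to apply~\eqref{adm} to the present problem, and to observe that Bernoulli's inequality is enough to carry the exponent $C$ through the minimax argument, with no need for an embedding.

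\subsubsection*{Plan}
We collect two standard facts in~\S\ref{prelim} and prove Theorem~\ref{main} in~\S\ref{secmain}. Some comments follow in~\S\ref{concl}.

\subsection*{Notation}
For points $p,z$ of a Hadamard manifold, let $v_p(z)$ be the tangent vector at $p$ that points towards $z$ and has length $\tanh d(p,z)<1$. Thus $v_p(p)=0$. The function $\log\cosh d(\cdot,z)$ is smooth, even at $z$, since $d(\cdot,z)^2$ is smooth and $\cosh\sqrt{t}$ is a power series in $t$. Its gradient at $p$ is $-v_p(z)$.

\section{Comparison inequalities}\label{prelim}

In the hyperbolic plane, a triangle with two sides $a,b$ enclosing an angle $\theta$ has third side $c$ given by
$$\frac{\cosh c}{\cosh a\,\cosh b}=1-\tanh a\,\tanh b\,\cos\theta.$$
In a Hadamard manifold, for the same $a,b,\theta$, the third side is at most $c$ if $\kappa\geq -1$ (Toponogov's theorem~\cite[Ch.~2]{ce}), and at least $c$ if $\kappa\leq -1$ (the CAT($-1$) inequality~\cite[Ch.~II.1 and II.4]{bh}). So if $\kappa_X\geq -1\geq\kappa_Y$, then all $\xi,x,x'\in X$ and $\eta,y,y'\in Y$ satisfy
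\begin{align}
\frac{\cosh d(x,x')}{\cosh d(\xi,x)\,\cosh d(\xi,x')}&\leq 1-\langle v_\xi(x),v_\xi(x')\rangle, \label{compX}\\
\frac{\cosh d(y,y')}{\cosh d(\eta,y)\,\cosh d(\eta,y')}&\geq 1-\langle v_\eta(y),v_\eta(y')\rangle. \label{compY}
\end{align}
Each of these is an equality when two of its three points coincide.

The second fact compares~\eqref{adm} with Lipschitz conditions.

\begin{lemma}\label{sandwich}
For $0\leq C\leq 1$ and $s\geq 0$,
$$\cosh(Cs)\leq(\cosh s)^C\leq\cosh(\sqrt{C}\,s).$$
Hence $C$-Lipschitz maps are $C$-admissible, and $C$-admissible maps are $\sqrt{C}$-Lipschitz.
\end{lemma}

\begin{proof}
The three functions equal $1$ at $s=0$. Their logarithmic derivatives satisfy
$$C\tanh(Cs)\leq C\tanh s\leq\sqrt{C}\,\tanh(\sqrt{C}\,s),$$
because $\tanh$ is increasing and concave on $[0,\infty)$ and vanishes at $0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

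Fix $C$, $X$ and $Y$ as in the theorem.

\subsection{One-point extension}

\begin{lemma}\label{onepoint}
Let $X'\subset X$ and $\xi\in X\smallsetminus X'$. Every $C$-admissible map $f:X'\rightarrow Y$ has a $C$-admissible extension to $X'\cup\{\xi\}$.
\end{lemma}

\begin{proof}
We need a point $\eta\in Y$ such that
$$\cosh d(\eta,f(x))\leq\big(\cosh d(\xi,x)\big)^C\quad\text{for all }x\in X'.$$
Each $x$ confines $\eta$ to a closed ball of $Y$. These balls are compact, so it suffices to treat a finite nonempty set $X'=\{x_1,\dots,x_n\}$. Put $y_i=f(x_i)$ and, for $y\in Y$,
$$\varphi_i(y)=\log\cosh d(y,y_i)-C\log\cosh d(\xi,x_i).$$
The function $\max_i\varphi_i$ is continuous and tends to $+\infty$ at infinity, so it attains its minimum $\mu$ at some point $\eta$. We must show that $\mu\leq 0$.

Let $I=\{i:\varphi_i(\eta)=\mu\}$, and set $u_i=v_\xi(x_i)$ and $w_i=v_\eta(y_i)$. The gradient of $\varphi_i$ at $\eta$ is $-w_i$. If $0$ were outside the convex hull of $\{w_i\}_{i\in I}$, some tangent vector would have positive inner product with all these $w_i$. Moving $\eta$ slightly in that direction would make every $\varphi_i$ less than $\mu$, which is impossible. So there are weights $\lambda_i\geq 0$ with
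\begin{equation}\label{balance}
\sum_{i\in I}\lambda_i=1\quad\text{and}\quad\sum_{i\in I}\lambda_iw_i=0.
\end{equation}

For $i\in I$ we have $\cosh d(\eta,y_i)=e^{\mu}(\cosh d(\xi,x_i))^C$. Therefore, for all $i,j\in I$, equal or not,
\begin{align*}
e^{2\mu}\big(1-\langle w_i,w_j\rangle\big)
&\leq\frac{\cosh d(y_i,y_j)}{\big(\cosh d(\xi,x_i)\,\cosh d(\xi,x_j)\big)^C} &&\text{by \eqref{compY}}\\
&\leq\left(\frac{\cosh d(x_i,x_j)}{\cosh d(\xi,x_i)\,\cosh d(\xi,x_j)}\right)^{C} &&\text{by \eqref{adm}}\\
&\leq\big(1-\langle u_i,u_j\rangle\big)^C &&\text{by \eqref{compX}}\\
&\leq 1-C\,\langle u_i,u_j\rangle.
\end{align*}
The last step is Bernoulli's inequality $(1-t)^C\leq 1-Ct$, valid for $t<1$ and $0\leq C\leq 1$. Now multiply by $\lambda_i\lambda_j$ and sum over $i,j\in I$. By~\eqref{balance}, the result is
$$e^{2\mu}\leq 1-C\,\Big\Vert\sum_{i\in I}\lambda_iu_i\Big\Vert^2\leq 1.$$
Hence $\mu\leq 0$.
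\end{proof}

\subsection{Extension to the whole space}
Let $f:X'\rightarrow Y$ be $C$-Lipschitz. By Lemma~\ref{sandwich} it is $C$-admissible. Using Lemma~\ref{onepoint}, add to its domain the points of a dense sequence of $X$, one after another, skipping those already present. Since~\eqref{adm} involves only two points at a time, the resulting map is $C$-admissible, hence $\sqrt{C}$-Lipschitz by Lemma~\ref{sandwich}. Its domain is dense and $Y$ is complete, so it extends by continuity to a $\sqrt{C}$-Lipschitz map $X\rightarrow Y$. This proves Theorem~\ref{main}, and with it Theorem~B. \qed

\section{Conclusion}\label{concl}

The first conjecture of~\cite[\S3]{g} asks for a constant $C'<1$ in Theorem~B depending on $C$ alone. The second asks for a bound $\mathcal{L}_{X,Y}(C)\leq C^\alpha$ with a universal $\alpha\in(0,1)$. Theorem~\ref{main} gives both, with $\alpha=1/2$. As $C\rightarrow 1$ it yields a gap $1-C'\geq(1-C)/2$, whereas the gap obtained in~\cite{g} is exponentially small in $(1-C)^{-2}$.

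We do not claim that the exponent $1/2$ is optimal. For small $C$, the bound of Lang, Pavlovi\'c and Schroeder~\cite{lps}, which is linear in $C$, is better when it applies, for instance when $Y$ has pinched negative curvature and fixed dimension. We have also not addressed the equivariant version of the problem, raised in~\cite[\S3]{g}.

\end{document}
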